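\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\eps}{\epsilon}

\title{Which stationary Bianchi black branes can move along a direction with no translational symmetry?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iizuka, Ishibashi and Maeda showed that certain stationary black branes of Bianchi type II, VI$_0$ and VII$_0$ cannot carry momentum along a direction of broken translational symmetry. We study this problem for all Bianchi types and for the general homogeneous metric in five-dimensional Einstein-Maxwell-dilaton theory. First, we show that unless the type is III or VI$_{-1/9}$, the horizon generator is a symmetry of the whole exterior. Neither analyticity nor compactness is assumed, and extremal horizons with a double zero are included. Then we prove that both exceptions occur. There are asymptotically locally AdS solutions of type VI$_{-1/9}$ in pure gravity, and of type III in Einstein-Maxwell theory, whose horizons are analytic, move along the broken direction, and are not Killing horizons. The type III solutions have a static boundary and carry momentum along that direction. We also point out that the example with an external source found by the above authors has divergent tidal forces at its horizon.
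\end{abstract}

\tableofcontents

\section{Introduction}

Black branes with homogeneous but anisotropic horizons are classified by the Bianchi type of their symmetry group \cite{BA}, and many static examples are known (see, e.g., \cite{CW,Amano}). In holography they model a lattice: translations are broken, yet the field equations remain ordinary differential equations \cite{DH}. A superconductor supports a persistent current along such a lattice, and so does its gravity dual \cite{IIM0}. It is natural to ask whether anything similar can happen in a normal phase, where the gauge fields are massless.

This question was posed by Iizuka, Ishibashi and Maeda \cite{IIM}. For the types II, VI$_0$ and VII$_0$, they showed that the horizon can move only along a Killing vector of its cross-section. For a metric ansatz with a single off-diagonal component, they then excluded momentum along the lattice direction in Einstein-Maxwell-dilaton theory. They also found numerically a moving brane in a theory whose Lagrangian contains a fixed background one-form. They left the other Bianchi types open, and suggested that dissipating stationary solutions might exist among them.

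In general relativity the question is one of rigidity. A stationary analytic black hole with a compact non-degenerate horizon has a Killing field tangent to the horizon generators \cite{Hawking,HIW,MI}. Analyticity was removed near the horizon in \cite{AIK,Petersen}, and recent preprints remove it globally in four dimensions \cite{Alexakis,HLLZ}. These smooth results concern compact, non-degenerate horizons. The extremal theorem of \cite{HI} assumes analyticity and a Diophantine condition. Non-compact horizons, on the other hand, need not be Killing. Stationary flowing horizons in AdS have been obtained numerically and in the derivative expansion \cite{FW,FMS}. Exact examples arise from a thin brane in three dimensions \cite{BCP} and as an acceleration horizon in a static black string spacetime \cite{EM}. All of these flows are inhomogeneous.

The purpose of this paper is to determine exactly which Bianchi types allow a stationary horizon to move along a direction that is not a symmetry. The answer is III and VI$_{-1/9}$.

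For every other type we prove that the horizon generator is a symmetry of the entire exterior, with no restriction on the form of the homogeneous metric. For non-degenerate horizons that can be compactified, this is what the smooth rigidity theorems would lead one to expect. The new cases are the groups with no compact quotient and the extremal horizons.

For the two exceptional types we prove that flowing solutions exist. They need no source term in the Lagrangian, and their horizons are analytic. To our knowledge they are the first homogeneous examples of the kind suggested in \cite{IIM}. We also know of no earlier existence proof for a stationary AdS black brane with a non-Killing horizon in five-dimensional pure gravity.

The paper is organized as follows. In section~\ref{sec:horizon} we derive the constraints and prove a theorem on the symmetry of the horizon. In section~\ref{sec:bulk} we extend this symmetry to the bulk and show that no current flows along the lattice. In section~\ref{sec:flow} we construct the exceptional solutions. Section~\ref{sec:summary} contains a summary and a discussion of the numerical solution of \cite{IIM}. The radial equations are derived in the appendix.

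\section{Constraints on the horizon}\label{sec:horizon}

In this section we show that, apart from two Bianchi types, the velocity of the horizon is a symmetry of the horizon data. We consider the theory
\begin{equation}\label{action}
I=\int d^5x\sqrt{-g}\Big(R-(\nabla\phi)^2-\frac14Y(\phi)F^2-V(\phi)\Big),
\end{equation}
where $Y>0$ and $V$ are smooth. There may be several Maxwell fields, each with its own $Y$, and we suppress the sum over them. This includes the Einstein-Maxwell-dilaton theory of \cite{IIM}. The equations of motion are
\begin{gather}
R_{\mu\nu}=\nabla_\mu\phi\nabla_\nu\phi+\frac Y2\Big(F_{\mu\rho}F_\nu{}^\rho-\frac16g_{\mu\nu}F^2\Big)+\frac V3g_{\mu\nu},\label{einstein}\\
dF=0,\qquad \nabla_\mu(YF^{\mu\nu})=0,\qquad \nabla^2\phi=\frac18Y_{,\phi}F^2+\frac12V_{,\phi}.\label{matter}
\end{gather}

Let $G$ be a simply connected three-dimensional Lie group, with invariant vectors $X_I$ and dual one-forms $\omega^I$. We assume that $g$, $F$ and $\phi$ are invariant under $G$ and under a commuting Killing field $k=\p_t$, and that the orbits of $G$ are spacelike. Let $r$ be an affine parameter along the ingoing null geodesics orthogonal to these orbits. In the resulting Gaussian null coordinates the general metric is
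\begin{equation}\label{metric}
ds^2=2\,dt\,dr-f\,dt^2+h_{IJ}(\omega^I-\beta^Idt)(\omega^J-\beta^Jdt),
\end{equation}
where $f$, $\beta^I$ and the positive definite matrix $h_{IJ}$ depend only on $r$.

By a \emph{stationary Bianchi black brane} we mean such a solution with the following properties. The fields are $C^\infty$ for $r\geq0$. The function $f$ vanishes on the horizon $H=\{r=0\}$ and is positive for $r>0$. The vector $k$ is timelike at some radius.

Let $\fg$ be the Lie algebra spanned by the $X_I$. Then $\ft=\mathbb Rk\oplus\fg$ is the tangent space of each surface of constant $r$. With a prime denoting $d/dr$, we define
\begin{gather}
l=\p_r=\nabla t,\qquad e=k+\beta,\qquad n=\nabla r=e+fl,\qquad b=\beta',\nonumber\\
\chi=\tfrac12h^{-1}h',\qquad S=\tfrac12h^{-1}\Lie_\beta h=-\tfrac12(\ad_\beta+\ad_\beta^\dagger),\qquad\theta=\tr S,\\
q=F(l,e),\qquad p_I=F(l,X_I),\qquad m_I=F(e,X_I),\qquad B_{IJ}=F(X_I,X_J).\nonumber
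\end{gather}
Here $\ad_X=[X,\cdot\,]$, and $\dagger$ is the adjoint with respect to $h$. On $H$ the null generator is
\begin{equation}
n=k+\eta,\qquad \eta:=\beta(0).
\end{equation}
Thus $\eta$ is the velocity of the horizon. The expansion of $H$ is $\theta(0)$, and its surface gravity is $\kappa=f'(0)/2$. We will often use that, for $X\in\ft$ and a function $c(r)$,
\begin{equation}\label{div}
\dv X=-\tr\ad_X,\qquad \dv(c\,l)=(\sqrt h\,c)'/\sqrt h .
\end{equation}

Now we derive the constraints. For $\psi=r$ or $\psi=t$, and $X\in\ft$, commuting derivatives gives
\[
R(\nabla\psi,X)=\dv(\nabla_X\nabla\psi)-\tfrac12\nabla^\mu\nabla^\nu\psi\,\Lie_Xg_{\mu\nu}-X(\nabla^2\psi).
\]
Both $\nabla^2\psi$ and the components of $g$ in the frame $(l,k,X_I)$ are constant along $X$. Hence
\begin{equation}\label{identity}
R(\nabla\psi,X)=\dv(\nabla_X\nabla\psi)+\tr(\nabla\nabla\psi\circ\ad_X).
\end{equation}
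The map $WX:=\nabla_Xn$ sends $\ft$ to $\ft$, because $g(n,n)=f$ depends only on $r$. From $2\nabla\nabla r=\Lie_ng$ we find
\begin{equation}\label{W}
We=\tfrac12f'e-\tfrac12fb,\qquad WX=(S+f\chi)X+\tfrac12h(b,X)\,e\quad(X\in\fg).
\end{equation}
Put $J^\nu=n_\mu F^{\mu\nu}$, so that $J\in\ft$. The radial components of the Einstein and Maxwell equations then read, at every radius,
\begin{equation}\label{constraint}
\tr(W\ad_X)+\dv(WX)=\tfrac12YF(X,J)\quad(X\in\ft),\qquad\dv J=0 .
\end{equation}
On $H$, the choice $X=n$ gives the Raychaudhuri equation,
\begin{equation}\label{ray}
\kappa\theta=\tr S^2+\tfrac12Y|m|^2 .
\end{equation}

We recall the two classes of Bianchi types \cite{EMc}. In class A (I, II, VI$_0$, VII$_0$, VIII, IX), $\dv X=0$ for all $X\in\fg$. In class B, one can choose the basis so that $X_2,X_3$ span an abelian ideal and $\omega^1=dx^1$. The eigenvalues $\lambda_2,\lambda_3$ of $\ad_{X_1}$ on this ideal then have sum $\sigma\neq0$. Type III is the case where one eigenvalue vanishes. Type VI$_{-1/9}$ is the case where their ratio is $-2$, that is, where one of them equals $-\sigma$.

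\medskip\noindent{\bf Theorem 1.}
Consider a stationary Bianchi black brane whose type is neither III nor VI$_{-1/9}$. Then on $H$,
\begin{equation}\label{thm1}
S=0,\qquad m=0,\qquad[\eta,b]=0,\qquad\Lie_\eta B=0 .
\end{equation}
In particular, $\eta$ is a Killing vector of the horizon cross-section. The same holds for type III if each Maxwell field has an invariant potential, and hence in pure gravity.

\medskip\noindent{\it Proof.}
We first show that $\theta=0$ on $H$. In class A this is automatic, since $\theta=\dv\beta$.

In class B, let $\fu$ be the abelian ideal of $\ft$ spanned by $k,X_2,X_3$. Let $A$ be the restriction of $\ad_{X_1}$ to $\fu$, with eigenvalues $0,\lambda_2,\lambda_3$. We have $\dv X=-\sigma\,\omega^1(X)$ on $\ft$, and $\ad_X=-(AX)\otimes\omega^1$ for $X\in\fu$. So (\ref{constraint}) says that $J\in\fu$ and
\begin{equation}\label{classB}
-\omega^1\big(W(A+\sigma)X\big)=\tfrac12YF(X,J)\qquad(X\in\fu).
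\end{equation}

The right-hand side vanishes under our assumptions. Indeed, $dF=0$ implies $F(AX,X')+F(X,AX')=0$ for $X,X'\in\fu$. This operator on two-forms has eigenvalues $\lambda_2,\lambda_3,\sigma$. Hence $F|_\fu=0$ unless the type is III. If $F$ has an invariant potential, then $F|_\fu=0$ for type III as well, since $\fu$ is abelian.

The matrix $A+\sigma$ is invertible unless the type is VI$_{-1/9}$. Therefore $W\fu\subset\fu$ at every radius.

Let $\gamma(r)$ be the metric induced on $\fu$. Evaluating $2\nabla\nabla r=\Lie_ng$ on $\fu$ gives, for $r>0$,
\begin{equation}
\gamma'(X,X')=\gamma(DX,X')+\gamma(X,DX'),\qquad D=(W+\ad_\beta)/f .
\end{equation}
Since $D$ maps $\fu$ to itself, $\gamma$ evolves by congruence, and its signature is the same for all $r>0$. As $k\in\fu$ is timelike somewhere, $\fu$ contains a timelike vector at every $r>0$.

Now suppose $\theta\neq0$ on $H$. Then $n\notin\fu$. The metric induced on $H$ is positive semi-definite with kernel $\mathbb Rn$, so $\gamma$ is positive definite at $r=0$, and hence for small $r>0$. This is a contradiction.

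Thus $\theta=0$ on $H$, and (\ref{ray}) gives $S=0$ and $m=0$. It follows that $F(n,\cdot)$ vanishes on $\ft$ and that $J\propto n$. By (\ref{W}), the constraint (\ref{constraint}) reduces to $h(b,[X,\eta])=0$ for all $X\in\fg$. Since $\ad_\eta$ is skew-symmetric, this means $[\eta,b]=0$. Finally, $dF(n,X_I,X_J)=0$ together with $m=0$ gives $\Lie_\eta B=0$. \hfill$\Box$

\medskip
The degeneracy of the momentum constraint for type VI$_{-1/9}$ is familiar from homogeneous cosmology \cite{EMc}. Here it allows the orbits of $\fu$ to be spacelike at the horizon and timelike far from it.

\section{Symmetries in the bulk: A no-go for all but two types}\label{sec:bulk}

In this section we show that the symmetry found on $H$ cannot be broken outside $H$. The argument uses only the general structure of the radial equations, which we describe first.

\subsection{Radial equations}

Let us collect the unknowns as
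\begin{equation}
u=(f,f',\beta,b,h,\phi,q,m,B),\qquad y=(h',p,\phi').
\end{equation}
In appendix~\ref{app} we show that the equations of motion imply
\begin{equation}\label{system}
u'=\mathcal G(u,y),\qquad f\,y'=\mathcal K(u,y).
\end{equation}
The maps $\mathcal G$ and $\mathcal K$ are smooth for $h>0$, and are equivariant under automorphisms of $\fg$. Moreover,
\begin{equation}\label{linear}
\mathcal K(u,y)=-(f'+2\Lie_\beta)\,y+\mathcal K_0(u)\qquad\text{whenever}\quad f=0,\ S=0,\ m=0 .
\end{equation}
Here $\Lie_\beta$ is the algebraic action of $\ad_\beta$ on invariant tensors.

\subsection{Extension of the symmetry}

{\bf Theorem 2.}
Under the assumptions of Theorem 1, suppose that either $\kappa>0$, or $\kappa=0$ and $f''(0)>0$. Then $\eta$, extended with constant components $\eta^I$, satisfies
\begin{equation}
\Lie_\eta g=0,\qquad\Lie_\eta F=0,\qquad\Lie_\eta\phi=0
\end{equation}
for all $r\geq0$. Thus $H$ is a Killing horizon of the global Killing field $k+\eta$.

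\medskip\noindent{\it Proof.}
Let $\Gamma$ be the closure of the group of automorphisms $\exp(s\ad_\eta)$, $s\in\mathbb R$. By Theorem 1, $\Gamma$ fixes $u(0)$. In particular it preserves $h(0)$, so it is compact. We use $h(0)$ to define the norms of all tensors.

Split $U=(u,y)$ as $U=\bar U+\tilde U$, where $\bar U$ is the average over $\Gamma$. We must show that $\tilde U=0$. Note that $f$ is invariant and that $\tilde u(0)=0$. The condition $h>0$ holds along the segment from $\bar U$ to $U$.

By equivariance, $\mathcal G(\bar U)$ and $\mathcal K(\bar U)$ are invariant. We write $\mathcal G(U)-\mathcal G(\bar U)$ and $\mathcal K(U)-\mathcal K(\bar U)$ as integrals along the segment, and take the non-invariant part of (\ref{system}). This gives a linear system,
\begin{equation}\label{tilde}
\tilde u'=\mathcal A\,\tilde U,\qquad f\tilde y'=-\mathcal B\,\tilde y+\mathcal C\,\tilde u,
\end{equation}
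whose coefficients are smooth for $r\geq0$. By (\ref{linear}),
\begin{equation}
\mathcal B(0)=2\kappa+2\Lie_\eta .
\end{equation}
On tensors with zero average, $\Lie_\eta$ is skew-symmetric and has no kernel. So $\mathcal B$ is invertible near $r=0$, even when $\kappa=0$. In terms of $\hat y=\tilde y-\mathcal B^{-1}\mathcal C\tilde u$ and $Z=(\tilde u,\hat y)$, we obtain
\begin{equation}\label{Z}
\tilde u'=\mathcal A_1Z,\qquad f\hat y'=-\mathcal B\,\hat y+f\mathcal A_2Z,
\end{equation}
with $\mathcal A_1,\mathcal A_2$ smooth near $r=0$.

We claim that $Z$ vanishes to all orders at $r=0$. Suppose $Z=Z_jr^j+O(r^{j+1})$ with $j\geq0$. The first equation and $\tilde u(0)=0$ give $\tilde u_j=0$. The second gives
\[
\big(2\kappa(j+1)+2\Lie_\eta\big)\hat y_j=0,
\]
so $\hat y_j=0$. The claim follows by induction.

The symmetric part of $\mathcal B$ is $2\kappa+O(r)$. In both cases of the theorem this is $O(f/r)$. Hence (\ref{Z}) implies $(|Z|^2)'\leq C|Z|^2/r$ for small $r>0$ and some constant $C$. The function $r^{-C}|Z|^2$ is then non-increasing and tends to zero as $r\to0$. So $Z=0$ near $H$.

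For $r>0$ the system (\ref{tilde}) is regular, and therefore $\tilde U=0$ everywhere. Thus $\Lie_\eta$ annihilates $h,\beta,p,m,B$ at every radius, which is the assertion. \hfill$\Box$

\subsection{Currents along the lattice}

Theorem 2 forces $\eta=0$ when no invariant vector field is a symmetry. One may still ask whether the fields outside a horizon at rest can carry a current. The charge current and the energy current along a one-form $\alpha$ are proportional to $\alpha(J)$ and $\alpha(Wk)$, respectively. The second is a component of the Brown-York tensor.

\medskip\noindent{\bf Corollary.}
Assume the hypotheses of Theorem 1. In class A, suppose $\eta=0$ and let $\alpha$ be any closed invariant one-form on $G$. In class B, let $\alpha=dx^1$. Then $\alpha(J)=\alpha(Wk)=0$ at every radius.

\medskip\noindent{\it Proof.}
In class B we have already shown that $J\in\fu$ and $Wk\in\fu$.

In class A we use radially conserved currents, as in \cite{DG}. Since $d\alpha=0$, the vector $YF^{\mu\nu}\alpha_\nu$ is divergence free. By (\ref{div}), $\sqrt h\,Y\alpha(J)$ is constant. It vanishes on $H$, where $J\propto n=k$.

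Next, $F(k,\cdot)$ is a closed invariant one-form, so its restriction to $\ft$ is independent of $r$. This restriction vanishes on $H$ by Theorem 1. Hence $F(k,\cdot)\propto dr$. Together with $\alpha(J)=\alpha(k)=0$, eq.~(\ref{einstein}) now gives $R^\mu{}_\nu\alpha_\mu k^\nu=0$.

It follows that $\alpha_\nu\nabla^\nu k^\mu$ is divergence free. Its radial component is $-\alpha(\nabla_nk)=-\alpha(Wk)$. So $\sqrt h\,\alpha(Wk)$ is constant, and it vanishes on $H$, where $Wk=\kappa k$. \hfill$\Box$

\medskip
Let us compare this with \cite{IIM}, where the metric contains the term $e^{2v_3}(dx^1+\Omega\,dt)^2$ and is otherwise diagonal. If $\p_{x^1}$ is not a symmetry, Theorem 2 gives $\Omega=0$ on $H$. In their coordinates, $dx^1(Wk)=0$ reads $(g_{tx^1}/g_{tt})'=0$. With $\Omega(\infty)=0$ this yields $\Omega\equiv0$, which is their no-go result. We made no assumption on the charge density, so the neutral VII$_0$ case left open there is also covered.

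\section{Symmetries broken on the horizon}\label{sec:flow}

We now show that neither exception in Theorem 1 can be removed. We scale the structure constants by a small parameter $\eps$ and deform a moving planar brane. This is the regime of the fluid/gravity correspondence \cite{BHMR}, but the construction below does not rely on a derivative expansion.

\subsection{The two models}

We set $\phi=0$, $Y=1$ and $V=-12$, and take $\omega^1=dx^1$. In both models we prescribe on $H$
\begin{equation}
h_{IJ}=\delta_{IJ},\qquad\kappa=2,\qquad q=0,\qquad B=0 .
\end{equation}

\paragraph{(i) Type VI$_{-1/9}$ in pure gravity.}
We take $F=0$ and
\begin{gather*}
\omega^2=e^{-\eps x^1}dx^2,\qquad\omega^3=e^{2\eps x^1}dx^3,\\
[X_1,X_2]=\eps X_2,\qquad[X_1,X_3]=-2\eps X_3 .
\end{gather*}
Fix $0<v<1$. The remaining horizon data are
\begin{equation}\label{data1}
\eta=wX_1+vX_2,\qquad b=10\eps X_1,\qquad 2w=\eps\Big(\frac{v^2}2+5w^2\Big),
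\end{equation}
where $w=\eps v^2/4+O(\eps^3)$ is the smaller root.

\paragraph{(ii) Type III in Einstein-Maxwell theory.}
We take
\[
\omega^2=e^{\eps x^1}dx^2,\qquad\omega^3=dx^3,\qquad[X_1,X_2]=-\eps X_2 .
\]
Fix $0<w<1$. The remaining horizon data are
\begin{equation}\label{data2}
\eta=wX_1,\qquad b=2\eps X_1,\qquad m=\mu\,\omega^3,\qquad\mu=\sqrt{2\eps w(2-\eps w)} .
\end{equation}

At $\eps=0$ both sets of data reduce to those of the planar AdS black brane in moving coordinates,
\begin{equation}\label{planar}
f=(1+r)^2-(1+r)^{-2},\qquad h_{IJ}=(1+r)^2\delta_{IJ},\qquad\beta=\eta_0,\qquad F=0 .
\end{equation}
Here $\eta_0=vX_2$ in (i) and $\eta_0=wX_1$ in (ii).

\medskip\noindent{\bf Theorem 3.}
For every sufficiently small $\eps>0$, there is a stationary Bianchi black brane with the data (i), and one with the data (ii). Each has the following properties.
\begin{enumerate}
\item[(a)] It is real analytic, also across $H$, and $H$ is its event horizon.
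\item[(b)] It is asymptotically locally AdS, and $k$ is timelike on the whole conformal boundary.
\item[(c)] The horizon moves along $x^1$ with velocity $w>0$ and has expansion $\eps w>0$. It is not a Killing horizon, and no non-zero multiple of $\eta$ is a Killing vector of its cross-section.
\item[(d)] As $\eps\to0$, the holographic stress tensor tends to that of a thermal fluid with velocity $\eta_0$.
\end{enumerate}
In case (ii) the boundary is the static spacetime $\mathbb R\times\mathbb H^2\times\mathbb R$, and the momentum density along $x^1$ is non-zero.

\medskip
The proof occupies the next three subsections.

\subsection{Constraints on the horizon data}

Since $w\neq0$, the vectors $n,k,X_2,X_3$ form a basis of $\ft$. So it suffices to check (\ref{ray}), eq.~(\ref{classB}) for $X=k,X_2,X_3$, the Gauss law $\dv J=0$, and $dF|_\ft=0$. In both models $\sigma=-\eps$. By (\ref{W}), on $H$,
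\begin{equation}
\omega^1(Wn)=2w,\qquad\omega^1(WX_I)=S_{1I}+\tfrac12wb_I .
\end{equation}

In model (i), the non-zero components of $S$ are
\[
S_{12}=S_{21}=\tfrac12\eps v,\qquad S_{22}=-\eps w,\qquad S_{33}=2\eps w .
\]
Thus $\theta=\eps w$ and $\tr S^2=\eps^2(v^2/2+5w^2)$, so (\ref{ray}) is the last equation of (\ref{data1}). For $X=X_2$, eq.~(\ref{classB}) is trivial because $(A+\sigma)X_2=0$. For $X=X_3$ it holds because $\omega^1(WX_3)=0$. For $k=n-wX_1-vX_2$ we have
\[
\omega^1(Wk)=2w-5\eps w^2-\tfrac12\eps v^2=0 .
\]

In model (ii), the only non-zero component of $S$ is $S_{22}=\eps w$. Then (\ref{ray}) reads $2\eps w=\eps^2w^2+\mu^2/2$, which holds. The form $F|_\ft=\mu\,dt\wedge dx^3$ is closed, and $J=\mu X_3$ is divergence free. For $X=X_2$ and $X=X_3$, both sides of (\ref{classB}) vanish. For $X=k$ the left-hand side is $\eps(2w-\eps w^2)$, which equals the right-hand side $\mu^2/2$.

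Hence all constraints hold exactly on $H$.

\subsection{Solution near the horizon}

We solve (\ref{system}) as a Fuchsian system, in the spirit of \cite{Moncrief}, with $\phi$ omitted from the unknowns. The maps $\mathcal G$ and $\mathcal K$ are now analytic in $(u,y,\eps)$. The data $u(0)$ are continuous in $\eps\geq0$.

At $\eps=0$, eq.~(\ref{linear}) applies and gives $\p_y\mathcal K=-4$. By the implicit function theorem, the regularity condition $\mathcal K(u(0),y(0))=0$ determines $y(0)$ for small $\eps$, continuously in $\eps$.

Since $f'(0)=4$, we may use $f$ as the independent variable. Let $U$ now denote the remaining unknowns, with horizon value $U_0$. Then
\begin{equation}\label{BB}
f\frac{dU}{df}=\Phi(f,U;\eps):=\frac{(f\mathcal G,\ \mathcal K)}{f'},\qquad\Phi(0,U_0;\eps)=0 .
\end{equation}
At $\eps=0$ the matrix $M=\p_U\Phi(0,U_0;0)$ is block triangular, with eigenvalues $0$ and $-1$.

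Let $\mathcal X_i$, for $i=0,1$, be the Banach space of series $\zeta=\sum_{j\geq1}\zeta_jx^j$ with $\sum j^i|\zeta_j|<\infty$. Consider the map
\[
\zeta\ \longmapsto\ x\frac{d\zeta}{dx}-\Phi(\delta x,U_0+\zeta;\eps)+\Phi(0,U_0;\eps)
\]
from a neighbourhood of $0\in\mathcal X_1$ to $\mathcal X_0$, with $\delta,U_0,\eps$ regarded as independent parameters. It is analytic, because absolutely summable series form a Banach algebra. It vanishes at $\zeta=0$, $\delta=0$. Its derivative there, for the planar data, is $\zeta_j\mapsto(j-M)\zeta_j$, which is an isomorphism.

The implicit function theorem therefore gives, for a fixed small $\delta>0$ and all small $\eps$, an analytic solution $U=U_0+\zeta(f/\delta)$ of (\ref{BB}) on $|f|<\delta$. It depends continuously on $\eps$. We recover $r$ from $dr=df/f'$. At $\eps=0$ the solution is (\ref{planar}), since the Taylor coefficients are unique.

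It remains to verify the field equations that were not used in (\ref{system}). The identities $d(dF)=0$ and $\nabla_\mu\nabla_\nu F^{\mu\nu}=0$ reduce to
\[
(dF|_\ft)'=0,\qquad(\sqrt h\,\dv J)'=0 .
\]
Both quantities vanish on $H$, so all Maxwell equations hold.

Let $\Delta_{\mu\nu}$ be the difference of the two sides of (\ref{einstein}), and put $\bar l=e+\tfrac12fl$. The system (\ref{system}) imposes
\[
\Delta(X_I,X_J)=\Delta(l,X_I)=\Delta(l,\bar l)=0 .
\]
Thus $\Delta$ is traceless, and the contracted Bianchi identity gives $\nabla^\mu\Delta_{\mu\nu}=0$.

With $N=\Delta(l,l)$, we have $\Delta^{\mu\nu}l_\nu=N\bar l^\mu$ and $\Delta^{\mu\nu}\nabla_\mu l_\nu=-f'N/2$. Contracting the Bianchi identity with $l$ therefore gives
\begin{equation}
\tfrac12fN'+\big(f'+\tfrac12f\tr\chi+\theta\big)N=0 .
\end{equation}
A leading Taylor term $N_jr^j$ would satisfy $(2j+4+\eps w)N_j=0$. Hence $N=0$.

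Now $\Delta$ is a linear function of the components $C(X)=\Delta(n,X)$, $X\in\ft$. The identity
\[
\nabla_\mu(\Delta^{\mu\nu}X_\nu)=\tfrac12\Delta^{\mu\nu}\Lie_Xg_{\mu\nu}
\]
is then, by (\ref{div}), a regular linear homogeneous system for $C'$. We checked above that $C=0$ on $H$. So $\Delta=0$.

\subsection{Continuation to the boundary}

The system (\ref{system}) is regular where $f>0$. Hence for any fixed $r_1$ and small enough $\eps$, the solution extends to $0\leq r\leq r_1$ with $f>0$ for $r>0$, and is close to (\ref{planar}). Beyond $r=r_1$ we use Gaussian normal coordinates,
\begin{equation}
g=ds\otimes ds+z^{-2}\hat\gamma,\qquad F=ds\wedge E+\hat F,\qquad z=e^{-s},
\end{equation}
starting at $s=\ln(1+r_1)$. Here $\hat\gamma$, $E$ and $\hat F$ are $s$-dependent tensors on $\ft$.

Write the extrinsic curvature as $1+P$, and denote $d/ds$ by a dot. The evolution equations are
\begin{align}
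\dot{\hat\gamma}&=2\hat\gamma P,\qquad\dot{\hat F}=dE,\qquad\dot z=-z,\nonumber\\
\dot P&=-4P-(\tr P)(1+P)+z^2\Ric(\hat\gamma)-\mathcal T,\label{FG}\\
\dot E_a&=-(2+\tr P)E_a+2E_bP^b{}_a-z^2\hat D^b\hat F_{ba}.\nonumber
\end{align}
The Maxwell source $\mathcal T$ is $z^4$ times a quadratic form in $\hat F$, plus $z^2$ times a quadratic form in $E$. The constraints continue to hold by analyticity.

The following estimate is analogous to the late-time analysis of Bianchi cosmologies in \cite{Wald}. The planar solution has boundary metric proportional to
\begin{equation}
\hat\gamma_0=-dt^2+\delta_{IJ}(\omega^I-\eta_0^Idt)(\omega^J-\eta_0^Jdt),
\end{equation}
for which $\hat\gamma_0(k,k)=-1+|\eta_0|^2<0$. Fix a compact neighbourhood of $(\hat\gamma_0,0)$ on which $\hat\gamma$ is Lorentzian, $k$ is timelike and $\fg$ is spacelike.

Put $\Psi=(z,P,E)$. The linear part of the equation for $\Psi$ is symmetric, with eigenvalues $-1,-2,-4,-8$. So while $(\hat\gamma,\hat F)$ stays in this neighbourhood and $|\Psi|\leq1$, we have
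\begin{equation}
\frac{d|\Psi|}{ds}\leq-|\Psi|+C|\Psi|^2,\qquad|\dot{\hat\gamma}|+|\dot{\hat F}|\leq C|\Psi|,
\end{equation}
with $C$ independent of $\eps$.

Choose first $r_1$ large and then $\eps$ small. Then initially $\Psi$ is as small as we wish, and $(\hat\gamma,\hat F)$ is as close to $(\hat\gamma_0,0)$ as we wish. It follows that $|\Psi|$ decays at least like $e^{-s/2}$, and that $(\hat\gamma,\hat F)$ never leaves the neighbourhood. The solution thus exists for all $s$, and $(\hat\gamma,\hat F)$ converges uniformly in $\eps$.

Inserting this into (\ref{FG}) gives $P=O(z^2)$, and then $E=O(sz^2)$. Hence $z^2g=dz^2+\hat\gamma(\infty)+O(z^2)$, and $k$ is timelike for $\hat\gamma(\infty)$. This proves (b). The orbits of $G$ stay spacelike, so the coordinates (\ref{metric}) cover the whole exterior.

To prove (d), define $\Sigma(\hat\gamma)$ by $2\Sigma+(\tr\Sigma)1=\Ric(\hat\gamma)$, and put $\tilde P=P-z^2\Sigma$. Then
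\begin{equation}
\dot{\tilde P}=-4\tilde P-(\tr\tilde P)1+z^4c+O(z^2|\tilde P|+s^2z^6).
\end{equation}
The constant matrix $c$ depends continuously on $\eps$ and vanishes at $\eps=0$. Integrating, we find $\tilde P=O(sz^4)$, and the trace-free part of $z^{-4}\tilde P-sc$ converges uniformly in $\eps$. Its limit is the holographic stress tensor, up to normalization and local terms in the boundary curvature and field strength \cite{dHSS}. These local terms vanish as $\eps\to0$. So the stress tensor tends to that of (\ref{planar}), which proves (d).

Next we identify the event horizon. Just inside $H$ we have $f<0$, so $\nabla r$ is timelike and future directed. There $r$ decreases along every future directed causal curve, and no signal escapes. From any point outside $H$, the null curve tangent to $\bar l$ moves outward and reaches the boundary. This proves (a).

A Killing horizon has zero expansion, whereas $\theta=\eps w$. Furthermore, for any function $\lambda$ on the cross-section,
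\[
(\Lie_{\lambda\eta}h)(X_3,X_3)=4\lambda\eps w\ \ \text{in (i)},\qquad(\Lie_{\lambda\eta}h)(X_2,X_2)=2\lambda\eps w\ \ \text{in (ii)}.
\]
This proves (c).

Finally, the data (ii) are invariant under $x^2\to-x^2$, and under $x^3\to-x^3$ combined with $F\to-F$. By uniqueness, so is the solution. The only off-diagonal term in the boundary metric is then a constant multiple of $dt\,dx^1$. We remove it by shifting $t$ by a multiple of $x^1$, which does not change $k$. The result is the static metric on $\mathbb R\times\mathbb H^2\times\mathbb R$. By (d), the momentum density along $x^1$ seen by static observers tends to that of a fluid with speed $w$. It is therefore non-zero for small $\eps$. \hfill$\Box$

\section{Summary and discussion}\label{sec:summary}

We have classified the Bianchi types for which a stationary black brane in the theory (\ref{action}) can move along a direction that is not a symmetry. Except for III and VI$_{-1/9}$, the horizon generator is a symmetry of the whole exterior, provided that $f$ has at most a double zero. Both exceptional types admit analytic flowing solutions. In pure gravity VI$_{-1/9}$ is the only exception.

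The flowing solutions have a simple interpretation. Eq.~(\ref{ray}) equates the entropy production to viscous and Joule heating. On a flat horizon an electric field is incompatible with stationarity for this reason (see also \cite{HHM}). In class B, however, the volume element grows exponentially with $x^1$. A homogeneous current can then have positive divergence, and it carries the new entropy off to infinity. These groups have no compact quotients, so there is no conflict with the rigidity theorems.

The two models are driven differently. In model (ii), constant electric and magnetic fields on the static boundary push the plasma along $x^1$. In model (i), $k$ is not hypersurface orthogonal on the boundary, and the background shears the plasma. There the horizon and its entropy move along $x^1$, but the energy current along $x^1$ vanishes by (\ref{classB}). The energy flows along $X_2$ instead.

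Let us also comment on the numerical VII$_0$ solution of \cite{IIM}. Its Lagrangian contains a fixed one-form, so Theorem 2 does not apply to it. In their notation, $\Omega_h\neq0$, and the anisotropy $\xi=v_1-v_2$ vanishes at $r=r_h$ with generically non-zero slope. Along an ingoing null geodesic $dx^1/dr=\Omega/f$, so $x^1$ winds logarithmically as $r\to r_h$. The anisotropic part of $h$ is proportional to $\sinh\xi\;e^{\pm2ix^1}$. In the coordinates (\ref{metric}) it therefore behaves as
\begin{equation}
\xi'(r_h)\,(r-r_h)^{1\pm2i\Omega_h/f'(r_h)} .
\end{equation}
Thus $\chi$ is bounded, while the tidal tensor $-(\chi'+\chi^2)$ along the geodesic diverges like $(r-r_h)^{-1}$. Although its Kretschmann scalar is finite, that solution has a parallelly propagated curvature singularity at the horizon whenever $\xi'(r_h)\neq0$. The solutions of Theorem 3 have no such singularity.

Several questions remain. We have not treated zeros of $f$ of order higher than two in Theorem 2, nor Chern-Simons couplings. The existence proof covers small $\eps$, that is, high temperature, and says nothing about stability. It would also be interesting to know whether a flowing Bianchi black brane with a static boundary exists in pure gravity.

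\appendix
\section{Derivation of the radial equations}\label{app}

The metric (\ref{metric}) is a submersion over the plane with metric $2\,dt\,dr-f\,dt^2$, whose scalar curvature is $R^{(2)}=-f''$. The horizontal frame is $(l,e)$, and the curvature of the horizontal distribution is $\mathcal F_{le}=[l,e]=b$. The fibres have second fundamental forms $K_l=\chi$ and $K_e=S$. With $a,c$ denoting horizontal indices, O'Neill's formulas (\cite{Besse}, section 9.36) read
\begin{align*}
R^I{}_J&=\big(\Ric(h)-D^aK_a-(\tr K^a)K_a\big)^I{}_J+\tfrac14\mathcal F^I{}_{ac}\mathcal F_J{}^{ac},\\
R^a{}_a&=R^{(2)}-D^a\tr K_a-\tr(K^aK_a)-\tfrac12\mathcal F_{Iac}\mathcal F^{Iac}.
\end{align*}
Here $D^aK_a=(S+f\chi)'+[\ad_\beta,\chi]$. Also $S'=S_b-[\ad_\beta^\dagger,\chi]$, where $S_b=\tfrac12h^{-1}\Lie_bh$. Writing $\tau=\tr\chi$, we obtain
\begin{align}
(R^I{}_J)&=\Ric(h)-f\chi'-(f'+f\tau+\theta)\chi-[\ad_\beta-\ad_\beta^\dagger,\chi]\nonumber\\
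&\qquad-\tau S-S_b-\tfrac12\,b\otimes h(b,\cdot),\label{A1}\\
2R(l,\bar l)&=-f''-(f\tau+\theta)'-f\tr\chi^2-2\tr(\chi S)+|b|^2,\label{A2}
\end{align}
where $\bar l=e+\tfrac12fl$. For $X\in\fg$ we have $\nabla_Xl=\chi X-\tfrac12h(b,X)\,l$. So (\ref{identity}) with $\psi=t$ gives
\begin{equation}\label{A3}
R(l,X)=-\frac{\big(\sqrt h\,h(b,X)\big)'}{2\sqrt h}+\tr(\chi\ad_X)+\dv(\chi X).
\end{equation}

The components of $dF=0$ along $l$ are
\begin{equation}\label{A4}
m'(X)=B(b,X)-p([\beta,X]),\qquad B'(X,X')=-p([X,X']).
\end{equation}
We contract the Maxwell equation with $dt$ and with $\omega^I-\beta^Idt$. With $\sharp$ raising indices by $h$, the results are
\begin{gather}
(\sqrt h\,Yq)'=-\sqrt h\,Y\dv p^\sharp,\label{A5}\\
\frac{\big(\sqrt h\,Y(m^\sharp+fp^\sharp)\big)'}{\sqrt h\,Y}+\theta p^\sharp+[\beta,p^\sharp]
=qb-B^{IJ}\Big((\dv X_I)X_J+\tfrac12[X_I,X_J]\Big).\label{A6}
\end{gather}
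The scalar equation is
\begin{equation}\label{A7}
\frac{(\sqrt h\,f\phi')'}{\sqrt h}+\theta\phi'=\tfrac18Y_{,\phi}F^2+\tfrac12V_{,\phi}.
\end{equation}
The sources in (\ref{A1}) and (\ref{A7}) involve
\begin{align*}
F_{I\mu}F_J{}^\mu&=p_Im_J+m_Ip_J+fp_Ip_J+B_{IK}B_J{}^K,\\
F^2&=-2q^2+4p^Im_I+2f|p|^2+B_{IJ}B^{IJ}.
\end{align*}

Eqs.~(\ref{A1}), (\ref{A6}) and (\ref{A7}) give $fy'$, after $m'$ is eliminated by (\ref{A4}). Eqs.~(\ref{A2})--(\ref{A5}) give $f'',b',m',B',q'$, after $f\tau'$ is eliminated by the trace of (\ref{A1}) and $\theta'=\dv b$ is used. No division by $f$ occurs, and all operations are natural under automorphisms of $\fg$. This is the system (\ref{system}).

When $f=S=m=0$, the two source terms displayed above do not depend on $y$. Also $\theta=0$ and $\ad_\beta^\dagger=-\ad_\beta$. The $y$-dependent terms in $f\chi'$, $fp^{\sharp\prime}$ and $f\phi''$ are then, respectively,
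\[
-f'\chi-2[\ad_\beta,\chi],\qquad-f'p^\sharp-2[\beta,p^\sharp],\qquad-f'\phi' .
\]
This is (\ref{linear}).

\begin{thebibliography}{99}
\bibitem{BA} N.~Iizuka, S.~Kachru, N.~Kundu, P.~Narayan, N.~Sircar and S.~P.~Trivedi, \emph{Bianchi attractors: a classification of extremal black brane geometries}, arXiv:1201.4861.
\bibitem{CW} C.~Cadeau and E.~Woolgar, \emph{New five dimensional black holes classified by horizon geometry, and a Bianchi VI braneworld}, gr-qc/0011029.
\bibitem{Amano} M.~A.~G.~Amano, \emph{Homogeneous anisotropic black branes with Bianchi VI$_h$ symmetry}, arXiv:2603.07993.
\bibitem{DH} A.~Donos and S.~A.~Hartnoll, \emph{Interaction-driven localization in holography}, arXiv:1212.2998.
\bibitem{IIM0} N.~Iizuka, A.~Ishibashi and K.~Maeda, \emph{Persistent superconductor currents in holographic lattices}, arXiv:1312.6124.
\bibitem{IIM} N.~Iizuka, A.~Ishibashi and K.~Maeda, \emph{Can a stationary Bianchi black brane have momentum along the direction with no translational symmetry?}, arXiv:1403.0752.
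\bibitem{Hawking} S.~W.~Hawking, \emph{Black holes in general relativity}, Commun.\ Math.\ Phys.\ {\bf 25} (1972) 152.
\bibitem{HIW} S.~Hollands, A.~Ishibashi and R.~M.~Wald, \emph{A higher dimensional stationary rotating black hole must be axisymmetric}, gr-qc/0605106.
\bibitem{MI} V.~Moncrief and J.~Isenberg, \emph{Symmetries of higher dimensional black holes}, arXiv:0805.1451.
\bibitem{AIK} S.~Alexakis, A.~D.~Ionescu and S.~Klainerman, \emph{Hawking's local rigidity theorem without analyticity}, arXiv:0902.1173.
\bibitem{Petersen} O.~L.~Petersen, \emph{Extension of Killing vector fields beyond compact Cauchy horizons}, arXiv:1903.09135.
\bibitem{Alexakis} S.~Alexakis, \emph{Extension of symmetry and the uniqueness of black holes}, arXiv:2612.32747.
\bibitem{HLLZ} Y.~Huang, J.~Li, J.~Li and X.-P.~Zhu, \emph{The uniqueness of smooth stationary black holes}, arXiv:2611.16853.
\bibitem{HI} S.~Hollands and A.~Ishibashi, \emph{On the `stationary implies axisymmetric' theorem for extremal black holes in higher dimensions}, arXiv:0809.2659.
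\bibitem{FW} P.~Figueras and T.~Wiseman, \emph{Stationary holographic plasma quenches and numerical methods for non-Killing horizons}, arXiv:1212.4498.
\bibitem{FMS} S.~Fischetti, D.~Marolf and J.~E.~Santos, \emph{AdS flowing black funnels: stationary AdS black holes with non-Killing horizons and heat transport in the dual CFT}, arXiv:1212.4820.
\bibitem{BCP} C.~Bachas, Z.~Chen and V.~Papadopoulos, \emph{Steady states of holographic interfaces}, arXiv:2107.00965.
\bibitem{EM} R.~Emparan and M.~Mart\'inez, \emph{Black string flow}, arXiv:1307.2276.
\bibitem{EMc} G.~F.~R.~Ellis and M.~A.~H.~MacCallum, \emph{A class of homogeneous cosmological models}, Commun.\ Math.\ Phys.\ {\bf 12} (1969) 108.
\bibitem{DG} A.~Donos and J.~P.~Gauntlett, \emph{Thermoelectric DC conductivities from black hole horizons}, arXiv:1406.4742.
\bibitem{BHMR} S.~Bhattacharyya, V.~E.~Hubeny, S.~Minwalla and M.~Rangamani, \emph{Nonlinear fluid dynamics from gravity}, arXiv:0712.2456.
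\bibitem{Moncrief} V.~Moncrief, \emph{Neighborhoods of Cauchy horizons in cosmological spacetimes with one Killing field}, Annals Phys.\ {\bf 141} (1982) 83.
\bibitem{Wald} R.~M.~Wald, \emph{Asymptotic behavior of homogeneous cosmological models in the presence of a positive cosmological constant}, Phys.\ Rev.\ D {\bf 28} (1983) 2118.
\bibitem{dHSS} S.~de Haro, K.~Skenderis and S.~N.~Solodukhin, \emph{Holographic reconstruction of spacetime and renormalization in the AdS/CFT correspondence}, hep-th/0002230.
\bibitem{HHM} G.~S.~Hartnett, G.~T.~Horowitz and K.~Maeda, \emph{A no black hole theorem}, arXiv:1410.1875.
\bibitem{Besse} A.~L.~Besse, \emph{Einstein Manifolds}, Springer (1987).
\end{thebibliography}

\end{document}
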